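\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}\medskip}
\def\pf{\noindent {\it Proof.} }
\DeclareMathOperator{\srank}{srank}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\begin{center}
{\large \bf Longest Bars and the srank Conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent \textbf{Abstract.} We give a short proof that the lowest
degree in the power sum expansion of Schur's function $Q_\lambda$ is
the shifted rank of $\lambda$. This was conjectured by Clifford and
first proved by Chen, Dou, Tang and Yang. A nonempty strict partition
has a unique longest bar, and removing this bar lowers the shifted
rank by one. For that bar length Morris's recursion has a single
term, so nothing can cancel and the theorem follows by induction.
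Clifford's formula for the shifted rank is recovered along the way.

\medskip
\noindent \textbf{MSC2020 Subject Classification:} 05E05, 20C25

\section{Introduction}

The purpose of this note is to give a simple proof of Clifford's
srank conjecture \cite[Conjecture 6.4]{Cl}. Let $\lambda$ be a
partition with distinct parts, and write $Q_\lambda$ as a polynomial
in the power sums, each of which is given degree one. The conjecture,
now a theorem of Chen, Dou, Tang and Yang \cite{CDTY}, says that the
lowest degree that occurs is $\srank(\lambda)$, the least number of
bars in a bar tableau of shape $\lambda$.

Schur \cite{Sc} showed that the coefficients of this polynomial are,
up to nonzero factors, values of spin characters of the symmetric
group, and Morris \cite{Mo} gave a recursion that computes them by
removing bars; see Hoffman and Humphreys \cite{HH}. For ordinary
Schur functions, the terms of lowest degree were investigated by
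Stanley \cite{St} and by Clifford and Stanley \cite{CS}. In the
shifted case, Clifford \cite{Cl} found a closed formula for the srank
and deduced from Morris's rule that no term of $Q_\lambda$ has
smaller degree. The question he left open was whether the signed
contributions of the minimal bar tableaux could all cancel.

The only earlier answer known to us is that of \cite{CDTY}. It starts
from Morris's rule, Clifford's formula and the Pfaffian expression
for $Q_\lambda$. Shapes with at most two rows are settled in five
cases. A cancellation lemma for two-row tableaux then leads to two
lemmas that identify the terms of the Pfaffian containing a chosen
monomial, and a parity count shows that these terms have a nonzero
sum. That paper also computes the srank of skew shapes, a separate
problem which is not considered here.

Our proof needs only Morris's rule, and from it only the fact that
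its coefficients are nonzero. The rule allows the bar lengths to be
taken in any order. If the longest bar is always removed first, then
every step is forced and there are no signs to compare. This device
is not new. It is the shifted form of the classical argument that an
irreducible character of the symmetric group equals $\pm1$ on the
class given by its principal hook lengths (see \cite{JK}), and Fayers
and McDowell \cite{FM} combine the unique longest odd bar with
Morris's rule in their study of spin characters modulo $2$. What we
add is the observation that removing longest bars produces a
\emph{minimal} bar tableau, which settles the conjecture.

The proof occupies Sections \ref{sec-bars} and \ref{sec-conj}.
Section \ref{sec-morris}, which readers who know Morris's rule may
skip, derives that rule from the definition of $Q_\lambda$. Thus no
step rests on a quoted theorem about $Q$-functions or bar tableaux.

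\section{Strict partitions and bars}\label{sec-bars}

A partition $\lambda$ is \emph{strict} if no part is repeated. We
write $\ell(\lambda)$ for the number of its parts and $|\lambda|$ for
their sum. Let $r$ be an odd positive integer. As in \cite{Cl,HH},
\emph{removing a bar of length $r$}, or an \emph{$r$-bar}, from a
strict partition means doing one of the following and then reordering
the parts:
\begin{itemize}
\item[(1)] replacing a part $a>r$ by $a-r$, provided $a-r$ is not
already a part;
\item[(2)] deleting a part equal to $r$;
\item[(3)] deleting two parts whose sum is $r$.
\end{itemize}
In particular, all bars have odd length. A \emph{bar tableau} of
shape $\lambda$ with $k$ bars records a sequence of $k$ removals
leading from $\lambda$ to the empty partition $\emptyset$: the
squares of the successive bars are labelled $k,k-1,\ldots,1$. The
least possible $k$ is the \emph{shifted rank} $\srank(\lambda)$.

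Let $X=X(\lambda)$ be the set of parts of $\lambda$, together with
$0$ if $\ell(\lambda)$ is odd, so that $|X|$ is always even. The
$r$-bars of $\lambda$ correspond bijectively to the following moves
on $X$:
\begin{itemize}
\item[(A)] replace $x\in X$ by an integer $y\geq0$ with $y\notin X$
and $x-y=r$;
\item[(B)] delete two elements of $X$ whose sum is $r$.
\end{itemize}
Indeed, (1) and (3) are the moves that do not involve $0$, while (2)
replaces $r$ by $0$ if $0\notin X$ and deletes $r$ and $0$ if
$0\in X$. Put
\[
s(\lambda)=\max\bigl(\#\{x\in X: x\text{ is odd}\},\
\#\{x\in X: x\text{ is even}\}\bigr).
\]

\begin{lem}\label{key}
Let $\lambda$ be a nonempty strict partition.
\begin{itemize}
\item[{\rm (i)}] Removing any bar lowers $s(\lambda)$ by at most one.
\item[{\rm (ii)}] There is exactly one bar of greatest length, and
removing it lowers $s(\lambda)$ by exactly one.
\end{itemize}
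\end{lem}

\pf Since $r$ is odd, a move takes at most one odd and at most one
even element out of $X$. This gives (i). For (ii) there are two
cases.

Suppose that $X$ has elements of both parities. Let $a$ be the
largest odd one and $b$ the largest even one. Deleting $a$ and $b$ is
a move of length $a+b$, and every other move (B) is shorter. A move
(A) has length $x-y\leq\max(a,b)\leq a+b$. Equality throughout would
force $y=0=b$, which is impossible because $y\notin X$ and $b\in X$.
So deleting $a$ and $b$ is the unique longest move. It lowers both
parity counts by one, and hence lowers $s$ by one.

Suppose that all elements of $X$ have the same parity. Since
$|X|\geq2$, we have $\max X\geq2$. There is no move (B), and a move
(A) replaces any element by any smaller nonnegative integer of the
other parity. The unique longest move therefore replaces $\max X$ by
$0$ if the elements are odd, and by $1$ if they are even. The parity
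counts change from $|X|$ and $0$ to $|X|-1$ and $1$, so $s$ drops
from $|X|$ to $|X|-1$. \qed

\begin{cor}[{Clifford \cite[Theorem 4.1]{Cl}}]\label{formula}
Every strict partition $\lambda$ satisfies
$\srank(\lambda)=s(\lambda)$.
\end{cor}

\pf We have $s(\emptyset)=0$. By Lemma \ref{key}(i), at least
$s(\lambda)$ removals are needed to reach $\emptyset$. By Lemma
\ref{key}(ii), always removing the longest bar reaches $\emptyset$ in
exactly $s(\lambda)$ steps. \qed

\section{Clifford's conjecture}\label{sec-conj}

We first recall the definition of $Q_\lambda$; see \cite[Chapter III,
Section 8]{Ma}. Let $p_r=\sum_i x_i^r$. Define $q_k$ for all integers
$k$, with $q_k=0$ for $k<0$, by
\begin{equation}\label{gen}
q(t)=\sum_k q_kt^k=\prod_{i\geq1}\frac{1+x_it}{1-x_it}
=\exp\Bigl(2\sum_{r\ \mathrm{odd}}\frac{p_rt^r}{r}\Bigr),
\end{equation}
and for integers $a,b$ set
\begin{equation}\label{two}
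Q_{(a,b)}=q_aq_b+2\sum_{k\geq1}(-1)^kq_{a+k}q_{b-k}.
\end{equation}
If $\lambda_1>\cdots>\lambda_{2m}\geq0$ are the elements of
$X(\lambda)$, then $Q_\lambda$ is the Pfaffian of the skew-symmetric
matrix with entries $Q_{(\lambda_i,\lambda_j)}$ for $i<j$, and
$Q_\emptyset=1$. Thus $Q_\lambda$ lies in the polynomial ring
$\mathbb{Q}[p_1,p_3,p_5,\ldots]$. It is homogeneous of degree
$|\lambda|$ in the $x_i$, so it has no constant term when
$\lambda\neq\emptyset$.

We use Morris's rule in the following form.

\begin{thm}[Morris \cite{Mo}]\label{morris}
For a strict partition $\lambda$ and an odd positive integer $r$,
\begin{equation}\label{rule}
\frac{\partial Q_\lambda}{\partial p_r}
=\sum_\mu c_{\lambda\mu}\,Q_\mu,
\end{equation}
where $\mu$ runs over the partitions obtained from $\lambda$ by
removing an $r$-bar, and each $c_{\lambda\mu}$ is a nonzero rational
number.
\end{thm}

Comparing coefficients in \eqref{rule} gives the familiar recursion
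for spin characters \cite[Theorem 10.1]{HH}. A direct proof of
\eqref{rule} is in Section \ref{sec-morris}.

For $F\in\mathbb{Q}[p_1,p_3,\ldots]$, let $d(F)$ be the lowest degree
of a monomial of $F$, where $\deg p_r=1$ for all $r$, and let
$d(0)=\infty$. Differentiation with respect to $p_r$ sends distinct
monomials containing $p_r$ to nonzero multiples of distinct
monomials, of degree one less, and kills all the others. Hence, if
$F$ has no constant term,
\begin{equation}\label{order}
d(F)=1+\min_{r\ \mathrm{odd}}\,d(\partial F/\partial p_r).
\end{equation}

We can now prove the conjecture.

\begin{thm}[Chen, Dou, Tang and Yang \cite{CDTY}]\label{main}
For every strict partition $\lambda$, the lowest degree in the power
sum expansion of $Q_\lambda$ is $\srank(\lambda)$.
\end{thm}

\pf By Corollary \ref{formula}, we must show that
$d(Q_\lambda)=s(\lambda)$. We use induction on $|\lambda|$, both
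sides being $0$ for $\lambda=\emptyset$. Let $\lambda\neq\emptyset$.
By induction and Lemma \ref{key}(i), each $\mu$ in \eqref{rule}
satisfies $d(Q_\mu)=s(\mu)\geq s(\lambda)-1$. Therefore
\[
d(\partial Q_\lambda/\partial p_r)\geq s(\lambda)-1
\qquad\text{for every odd } r.
\]
When $r$ is the length of the longest bar, Lemma \ref{key}(ii) shows
that the sum in \eqref{rule} is a single term $c_{\lambda\mu}Q_\mu$
with $s(\mu)=s(\lambda)-1$, so equality holds. Now \eqref{order}
gives $d(Q_\lambda)=s(\lambda)$. \qed

The proof also exhibits a term of lowest degree. If $r_1,\ldots,r_k$
are the lengths of the successive longest bars, then
$k=\srank(\lambda)$ and
$\partial^kQ_\lambda/\partial p_{r_1}\cdots\partial p_{r_k}$ is a
nonzero constant, so $p_{r_1}\cdots p_{r_k}$ occurs in $Q_\lambda$.
This is the monomial that is traced through the Pfaffian in
\cite{CDTY}. For example, for $\lambda=(8,6,4,3,2)$ the moves are
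\[
\{8,6,4,3,2,0\}\xrightarrow{11}\{6,4,2,0\}\xrightarrow{5}
\{4,2,1,0\}\xrightarrow{5}\{2,0\}\xrightarrow{1}\{1,0\}
\xrightarrow{1}\emptyset .
\]
Hence $\srank(\lambda)=5$, and $p_{11}p_5^2p_1^2$ occurs in
$Q_\lambda$.

\section{Morris's rule}\label{sec-morris}

For completeness we verify Theorem \ref{morris} by differentiating
the Pfaffian. The computation is of a standard kind (compare
\cite[Chapter III, Section 8]{Ma}), and no novelty is claimed for it.

\medskip
\noindent{\it Proof of Theorem \ref{morris}.}
Let $D=\frac r2\,\partial/\partial p_r$. By \eqref{gen} we have
$Dq_k=q_{k-r}$ and $q(t)q(-t)=1$. So \eqref{two} gives, for all
integers $a,b$,
\begin{align*}
DQ_{(a,b)}&=Q_{(a-r,b)}+Q_{(a,b-r)},\\
Q_{(a,b)}+Q_{(b,a)}&=2\sum_{k\in\mathbb{Z}}(-1)^kq_{a+k}q_{b-k}=0
\qquad\text{if } a+b\neq0.
\end{align*}
It also shows that $Q_{(a,b)}=0$ for $b<0$, and that
$\gamma_b:=Q_{(-b,b)}$ equals $1$ for $b=0$ and $2(-1)^b$ for $b>0$.

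Put $[a,b]=Q_{(a,b)}$ if $a+b\neq0$, and $[a,b]=0$ otherwise. Then
$[a,b]=-[b,a]$, and $[a,b]=0$ whenever $a$ or $b$ is negative. For
$a>b\geq0$ we have
\begin{equation}\label{entry}
D[a,b]=[a-r,b]+[a,b-r]+\delta_{a+b,\,r}\,\gamma_b .
\end{equation}
This is immediate if $a+b\neq r$. If $a+b=r$, both brackets on the
right vanish, and the left side is $Q_{(-b,b)}+Q_{(a,-a)}=\gamma_b$.

For an integer sequence $\alpha$ of even length, let
$P(\alpha)=\Pf\bigl([\alpha_i,\alpha_j]\bigr)$. This is alternating
in the entries of $\alpha$, and it vanishes if an entry is negative
or repeated. Moreover $Q_\lambda=P(\lambda_1,\ldots,\lambda_{2m})$.
Expand this Pfaffian as a sum over perfect matchings, and apply the
product rule and \eqref{entry}. Each index $i$ occurs in exactly one
factor of each term, so
\begin{align*}
DQ_\lambda={}&\sum_{i=1}^{2m}
P(\lambda_1,\ldots,\lambda_i-r,\ldots,\lambda_{2m})\\
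&+\sum_{\substack{i<j\\ \lambda_i+\lambda_j=r}}
(-1)^{i+j-1}\gamma_{\lambda_j}\,
P(\lambda_1,\ldots,\widehat{\lambda_i},\ldots,
\widehat{\lambda_j},\ldots,\lambda_{2m}),
\end{align*}
where the entries under a hat are omitted. The $i$-th term of the
first sum vanishes unless replacing $\lambda_i$ by $\lambda_i-r$ is a
move (A), and then it is $\pm Q_\mu$ for the resulting partition
$\mu$. The terms of the second sum correspond to the moves (B), and
each is $\pm Q_\mu$ or $\pm2Q_\mu$. Different moves give different
partitions $\mu$, so \eqref{rule} holds with every
$c_{\lambda\mu}\in\{\pm2/r,\pm4/r\}$. \qed

\begin{thebibliography}{99}

\bibitem{CDTY} W. Y. C. Chen, D. Q. J. Dou, R. L. Tang and
A. L. B. Yang, The srank conjecture on Schur's $Q$-functions,
Pacific J. Math. 244 (2010), 211--234; arXiv:0805.2782.

\bibitem{Cl} P. Clifford, Minimal bar tableaux, Ann. Comb. 9 (2005),
281--291; arXiv:math/0311418.

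\bibitem{CS} P. Clifford and R. P. Stanley, Bottom Schur functions,
Electron. J. Combin. 11 (2004), Research Paper 67.

\bibitem{FM} M. Fayers and E. McDowell, Spin characters of the
symmetric group which are proportional to linear characters in
characteristic $2$, Ann. Represent. Theory 2 (2025), 37--83;
arXiv:2403.08243.

\bibitem{HH} P. N. Hoffman and J. F. Humphreys, Projective
Representations of the Symmetric Groups, Oxford University Press,
1992.

\bibitem{JK} G. James and A. Kerber, The Representation Theory of the
Symmetric Group, Addison-Wesley, 1981.

\bibitem{Ma} I. G. Macdonald, Symmetric Functions and Hall
Polynomials, 2nd ed., Oxford University Press, 1995.

\bibitem{Mo} A. O. Morris, The spin representation of the symmetric
group, Canad. J. Math. 17 (1965), 543--549.

\bibitem{Sc} I. Schur, \"Uber die Darstellung der symmetrischen und
der alternierenden Gruppe durch gebrochene lineare Substitutionen,
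J. Reine Angew. Math. 139 (1911), 155--250.

\bibitem{St} R. P. Stanley, The rank and minimal border strip
decompositions of a skew partition, J. Combin. Theory Ser. A 100
(2002), 349--375.

\end{thebibliography}

\end{document}
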